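\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,geometry,hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\Pot}{\mathcal P}
\newcommand{\Res}{\mathcal R}
\newcommand{\Xb}{\overline X}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Generic irreducibility of $L^p$-boundary representations of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the isometric representation of a non-elementary hyperbolic group on $L^p$ of the Poisson boundary of a finitely supported symmetric random walk is irreducible for all but finitely many $p$. The same holds for the Patterson--Sullivan measure of any closed negatively curved manifold. In both cases the Riesz operators are injective outside a discrete set of complex parameters. Exceptional exponents do occur.
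\end{abstract}

\subjclass{Primary 43A15, 22D12; Secondary 20F67, 37C30}
\keywords{$L^p$-boundary representations, irreducibility, Riesz operators, Green metric, transfer operators}
\maketitle

\section{Introduction}

Let $\Gamma$ be a non-elementary hyperbolic group acting geometrically on a strongly hyperbolic space $(X,d)$, and let $\nu$ be the Patterson--Sullivan measure on $\partial X$. Each $z\in\mathbb C$ gives a representation
\begin{equation}
[\pi_z(g)v](\xi)=\Big(\frac{dg_*\nu}{d\nu}(\xi)\Big)^{\frac12+z}v(g^{-1}\xi)
\end{equation}
by bounded operators on every $L^p(\partial X,\nu)$. It is isometric when $1/p=1/2+\re z$, and for real $z$ it is then called the \emph{$L^p$-boundary representation}. For a lattice in a rank one Lie group, the $\pi_z$ are the restrictions of the spherical principal series.

The unitary representation $\pi_0$ is irreducible. See \cite{FP} for free groups, \cite{CS} for lattices, \cite{BM} for negatively curved manifolds and \cite{Ga} in general. For real $t>0$, Boyer and Picaud \cite{BPi} (on $L^2$) and Boyer and Paoli \cite{BPa} (on the $L^p$-space where it is isometric) showed that $\pi_t$ is irreducible exactly when a Riesz operator $\I_t$, which intertwines $\pi_t$ and $\pi_{-t}$, is injective. It remains to decide when this happens. On a symmetric space or a homogeneous tree, a compact group of isometries diagonalizes $\I_t$. In general there is no such group. Nor does analytic Fredholm theory apply, because $\I_t$ is compact. We settle the question, up to finitely many exponents, in the two main classes of examples.

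\begin{theo}\label{walk}
Let $\Gamma$ be any non-elementary hyperbolic group, and let $\nu$ be the harmonic measure of a symmetric probability measure whose support is finite and generates $\Gamma$. The $L^p$-boundary representation on $L^p(\partial\Gamma,\nu)$ is irreducible for all but finitely many $p\in(1,\infty)$.
\end{theo}

\begin{theo}\label{man}
Let $\Gamma$ be the fundamental group of a closed smooth Riemannian manifold of negative sectional curvature, and let $\nu$ be the Patterson--Sullivan measure. The $L^p$-boundary representation on $L^p(\partial\Gamma,\nu)$ is irreducible for all but finitely many $p\in(1,\infty)$.
\end{theo}

\begin{remark}
The exceptions in Theorem \ref{man} cannot be removed. For lattices in $\mathrm{Sp}(n,1)$, $n\ge2$, the representation is reducible at $p=2n+1$. This is a reducibility point of the ambient group \cite{Ko,JW}, and we give a direct proof in Subsection \ref{quat}. It also shows that \cite[Theorem 2]{BPa}, which asserts irreducibility for all rank one lattices and all $p$, is not correct as stated. We do not use that statement.
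\end{remark}

\subsection*{Notation}
We fix $o\in X$ and write $Z=\partial X$, $\Xb=X\cup Z$, $|g|=d(o,go)$ and $L^p=L^p(Z,\nu)$. The critical exponent of $\Gamma$ is $Q$. Throughout,
\[
s=(\tfrac12-z)Q,\qquad \sigma=\re s,\qquad k(\zeta,\zeta')=e^{2s(\zeta,\zeta')_o}.
\]
For $\re z>0$, that is for $\sigma<Q/2$, the \emph{Riesz operator} is
\[
\I_zv(\xi)=\int_Zk(\xi,\eta)v(\eta)\,d\nu(\eta).
\]
Its kernel $\ker\I_z$ is always taken in $L^1$. \emph{Irreducible} means that the only closed invariant subspaces are the two trivial ones.

\subsection*{Injectivity results}
Definition \ref{smooth} introduces a property of the metric, \emph{smoothness at infinity}. We verify it for Green metrics and for Riemannian metrics. Theorems \ref{walk} and \ref{man} then follow from an analogue of Bruhat's theorem on the generic irreducibility of the principal series \cite{Br}.

\begin{theorem}\label{main}
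Suppose that $d$ is smooth at infinity, and let
\[
\mathcal S=\{z\in\mathbb C:\ \re z>0,\ \ker\I_z\neq0\}.
\]
\begin{enumerate}
\item The set $\mathcal S$ has no accumulation point in $\{\re z>0\}$, and it is disjoint from some real interval $(0,t_0)$.
\item If $\re z>0$ and $z\notin\mathcal S$, then $\pi_z$ and $\pi_{-z}$ are irreducible on $L^p$ for every $1<p<\infty$.
\end{enumerate}
\end{theorem}

The case $p=2$ of (2) covers the non-unitary Hilbert space representations of \cite{BPi}. We do not know whether the theorem holds for every strongly hyperbolic metric, and we do not determine $\mathcal S$.

To prove (1), we magnify an element of $\ker\I_z$ at a Lebesgue point. The limit is an explicit non-integrable density, singular at a fixed point of a loxodromic element. An a priori estimate identifies the limit with the Hadamard finite part of this density. Pairing the finite parts at the two fixed points produces a meromorphic function $\kappa$ that must vanish at the parameter. This function is not identically zero, since it blows up at $z=0$.

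The model for $\kappa$ is the product $c(z)c(-z)$ of Harish-Chandra functions in the work of Knapp and Stein \cite{KS}. The a priori estimate is in the style of Lasota and Yorke \cite{LY}. Lowering the essential spectral radius by means of smoothness is a technique of Ruelle \cite{Ru}. The deduction of (2) from injectivity follows \cite{BPi,BPa}, and we include it because we need complex parameters.

\subsection*{Structure of the paper}
Section \ref{prel} fixes the setting and defines smoothness at infinity. Section \ref{reg} contains the magnification lemma and the a priori estimate. Theorem \ref{main} is proved in Section \ref{proofs}. Section \ref{appl} treats random walks, manifolds and $\mathrm{Sp}(n,1)$.

\section{Preliminaries on the geometric setting}\label{prel}

\subsection{The space and the measure}
The space $X$ is proper, roughly geodesic and \emph{strongly hyperbolic}. The last condition means that for some $\epsilon>0$,
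\begin{equation}\label{SH}
e^{-\epsilon(x,y)_m}\le e^{-\epsilon(x,w)_m}+e^{-\epsilon(w,y)_m}\qquad(x,y,w,m\in X).
\end{equation}
The group $\Gamma$ is non-elementary and acts on $X$ properly and cocompactly by isometries. By \cite{NS}, $X$ is $\delta$-hyperbolic and the Gromov product extends continuously to $\Xb$. For $\zeta\in\Xb$ put $\beta_\zeta(x,y)=2(\zeta,y)_x-d(x,y)$. For $\zeta\in X$ this equals $d(x,\zeta)-d(y,\zeta)$. A change of base point is given by
\begin{equation}\label{base}
2(\zeta,\zeta')_x=2(\zeta,\zeta')_o-\beta_\zeta(o,x)-\beta_{\zeta'}(o,x).
\end{equation}

The probability measure $\nu$ satisfies
\begin{equation}\label{PS}
\frac{dg_*\nu}{d\nu}(\xi)=e^{Q\beta_\xi(o,go)},\qquad \nu\{\eta:(\zeta,\eta)_o\ge r\}\le Ce^{-Qr}\quad(\zeta\in\Xb,\ r\geq0).
\end{equation}
For $\zeta\in Z$ the reverse inequality also holds, with another constant. In particular $\nu$ is doubling. Balls of radius $r$ contain at most $Ce^{Qr}$ orbit points. We refer to \cite{Co,BHM,NS} for these facts. We also need an equidistribution theorem.

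\begin{theorem}[{\cite[Theorem 3.2]{BG}}]\label{equi}
For $c$ large, there are probability measures $\mu_n$ on $S_n=\{g:n-c\le|g|\le n+c\}$ such that $\mu_n(g)\le Ce^{-Qn}$ and $\sum_g\mu_n(g)\,\delta_{go}\otimes\delta_{g^{-1}o}\to\nu\otimes\nu$ weakly on $\Xb\times\Xb$.
\end{theorem}

\subsection{Separated sets and cross ratios}
For $x,y\in X$, the \emph{height} $h_{x,y}(\zeta)=(\zeta,y)_x\in[0,d(x,y)]$ is continuous on $\Xb$ and $1$-Lipschitz on $X$. Two non-empty sets $A,B\subset\Xb$ are \emph{$r$-separated} if
\[
\inf_Ah_{x,y}-\sup_Bh_{x,y}\ge r\quad\text{for some }x,y\in X.
\]
This relation is symmetric and $\Gamma$-invariant, and it passes to closures.

Write $h=h_{x,y}$. Let $m,m'$ be points of heights $\rho\le\rho'$, within a fixed distance of a rough geodesic from $x$ to $y$. Gromov's tree approximation lemma \cite[Chapter 2]{GH} gives a constant $r_0$ such that
\begin{align}
h_{m,m'}(\zeta)&=\min\{\max\{h(\zeta),\rho\},\rho'\}-\rho+O(1),\label{T1}\\
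(\zeta,\zeta')_m&\ge\min\{h(\zeta),h(\zeta')\}-\rho-O(1),\label{T2}\\
(\zeta,\zeta')_m&=\operatorname{dist}\big(\rho,[h(\zeta),h(\zeta')]\big)+O(1)\quad\text{if }h(\zeta')-h(\zeta)\ge r_0.\label{T3}
\end{align}
The \emph{cross ratio}
\[
[\zeta,\zeta';w,w']=2(\zeta,w)_o-2(\zeta,w')_o-2(\zeta',w)_o+2(\zeta',w')_o
\]
does not depend on the base point. If $\{\zeta,\zeta'\}$ and $\{w,w'\}$ are $r$-separated with $r\ge r_0$, then
\begin{equation}\label{CR}
\big|[\zeta,\zeta';w,w']\big|\le Ce^{-\epsilon r}.
\end{equation}
Indeed, suppose that $\{w,w'\}$ is the lower pair and take $m$ at height $\max\{h(w),h(w')\}$. The four products in the cross ratio, based at $m$, are $O(1)$, while $(\zeta,\zeta')_m\ge r-O(1)$. Now apply \eqref{SH}.

\subsection{The intertwiner and its potentials}
For the bilinear pairing $\langle v,u\rangle=\int vu\,d\nu$, the contragredient of $\pi_z$ is $\pi_{-z}$. Let $\sigma<Q/2$. By \eqref{PS}, the functions $k(\zeta,\cdot)$ are uniformly integrable, so $\I_z$ is bounded on every $L^p$, $1\le p\le\infty$. By \eqref{base}, $\I_z\pi_z(g)=\pi_{-z}(g)\I_z$.

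For $\psi\in L^\infty$, the integral defining $\I_z\psi$ is a continuous function on all of $\Xb$, which we call a \emph{potential}. For $V\subset\Xb$ open, $\Pot(V)$ denotes the space of potentials of functions $\psi$ that vanish outside $V$. Fubini's theorem gives
\begin{equation}\label{orth}
\int_Zfu\,d\nu=0\quad\text{for every potential $f$ and every $u\in\ker\I_z$.}
\end{equation}

\subsection{Smoothness at infinity}

\begin{defi}\label{smooth}
The metric $d$ is \emph{smooth at infinity} if for every $N>0$ there are $R\ge r_0$ and, for each open $U\subset\Xb$, a unital Banach algebra $\A(U)$ of bounded continuous functions on $U$, with the following properties.
\begin{enumerate}
\item[(S1)] For $g\in\Gamma$, the map $F\mapsto F\circ g$ is an isometry of $\A(gU)$ onto $\A(U)$.
\item[(S2)] If $U'$ and $\Xb\setminus U$ are $r$-separated with $r\ge R$, then restriction maps $\A(U)$ into $\A(U')$. The image of the unit ball is covered by finitely many balls of radius $e^{-Nr}$.
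\item[(S3)] If $U$ and a closed set $B\subset Z$ are $R$-separated, and $\zeta_0\in U$, then $(\eta,\eta')\mapsto[\,\cdot\,,\zeta_0;\eta,\eta']$ is a continuous map $B\times B\to\A(U)$. It is bounded independently of $U$, $B$ and $\zeta_0$.
\end{enumerate}
\end{defi}

One should think of $\A(U)$ as the $C^J$ functions on $U$, for a large $J$. Point evaluations are characters, so $\sup|F|\le\|F\|_{\A(U)}$. If the open sets $V$ and $W$ are $R$-separated, then exponentiating and integrating (S3) shows that
\[
f/k(\cdot,\eta)\in\A(W)\qquad\text{for }f\in\Pot(V),\ \eta\in V\cap Z.
\]

\section{Regularity theory: the kernel of the Riesz operator}\label{reg}

In this section $\sigma<Q/2$, and constants may depend on $s$. For $b\in Z$ put
\[
e_b(\xi)=e^{2(Q-s)(\xi,b)_o}.
\]
This function is bounded away from $b$ and is not integrable near $b$.

\subsection{Magnification at a Lebesgue point}

\begin{lemma}\label{zoom}
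Suppose that $\ker\I_z\ne0$ and let $b\in Z$. There are $u_n\in\ker\I_z$ and $y_n\in X$, with $y_n\to b$, such that
\begin{enumerate}
\item $u_n\to e_b$ in $L^1(Z\setminus W)$ for every neighbourhood $W$ of $b$;
\item $\int_{(\cdot,y_n)_o\le r}|u_n|\,d\nu\le Ce^{(Q-2\sigma)r}$ for all $n$ and all $r\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $v\in\ker\I_z$ having a Lebesgue point $\xi$ with value $1$. The function
\[
\omega(r)=\sup_{r'\ge r}e^{Qr'}\int_{(\cdot,\xi)_o\ge r'}|v-1|\,d\nu
\]
is bounded and tends to $0$ as $r\to\infty$. Choose $g_n'\in\Gamma$ such that $g'_no\to\xi$ within bounded distance of a rough geodesic ray, and such that $g_n'^{-1}o$ converges to some $\xi'\in Z$. The action on $Z$ is minimal, so $\gamma_i^{-1}\xi'\to b$ for some sequence $\gamma_i\in\Gamma$. Put
\[
g_n=g'_n\gamma_{i(n)},\qquad y_n=g_n^{-1}o,\qquad t_n=(g_no,\xi)_o.
\]
If $i(n)$ were constant, $|g_n|-t_n$ would be bounded. We can therefore let $i(n)\to\infty$ so slowly that $y_n\to b$ and $\omega_n:=e^{Q(|g_n|-t_n)}\omega(t_n-\delta)\to0$.

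The set $E_r=\{(\cdot,g_no)_o\ge r\}$ is contained in $\{(\cdot,\xi)_o\ge\min(r,t_n)-\delta\}$. Hence
\[
\int_{E_r}|v-1|\,d\nu\le Ce^{-Qr}\max\{\omega(r-\delta),\omega_n\}\qquad(r\le|g_n|).
\]
Let $A_j=\{j\le(\cdot,y_n)_o<j+1\}\cap Z$. We have $(g_n\eta,g_no)_o=|g_n|-(\eta,y_n)_o$. So $g_nA_j\subset E_{|g_n|-j-1}$, and $\beta(o,g_no)\le|g_n|-2j$ on $g_nA_j$. A change of variables gives
\begin{equation}\label{ann}
\int_{A_j}|v\circ g_n-1|\,d\nu\le Ce^{-Qj}\max\{\omega(|g_n|-j-1-\delta),\omega_n\}.
\end{equation}
Now put
\[
u_n=e^{(Q-s)|g_n|}\pi_z(g_n^{-1})v=e^{2(Q-s)(\cdot,y_n)_o}\,v\circ g_n\in\ker\I_z.
\]
The right side of \eqref{ann} tends to $0$ for each $j$, which gives (1). It is at most $Ce^{-Qj}$, and so is $\nu(A_j)$. Thus $\int_{A_j}|u_n|\,d\nu\le Ce^{(Q-2\sigma)j}$, and summing over $j$ gives (2).
\end{proof}

\subsection{An a priori estimate}
The bound (2) allows the mass of $u_n$ near $b$ to tend to infinity. The equation $\I_zu_n=0$ nevertheless controls its action on potentials.

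\begin{prop}\label{apriori}
Let $\A$ and $R$ satisfy Definition \ref{smooth} with $N\ge Q+4|\sigma|+1$. Let $V,W$ be $R$-separated open sets, with $a\in V\cap Z$ and $b\in W\cap Z$. Let $u_n$ be as in Lemma \ref{zoom}. There is $C$ such that, for all large $n$,
\[
\Big|\int_Wfu_n\,d\nu\Big|\le C\,\|f/k(\cdot,a)\|_{\A(W)}\qquad(f\in\Pot(V)).
\]
\end{prop}

\begin{proof}
We use a large step length $L$, fixed below. Constants $C$ and $O(1)$ are independent of $L$ and $n$ until the last paragraph, while $C_L$ may depend on $L$. Write $u=u_n$ and $h=(\cdot,y_n)_o$.

Let $J$ be given by $(J+1)L\le d(o,y_n)<(J+2)L$. Choose points $x_0,\dots,x_{J+1}\in\Gamma o$ within bounded distance of a rough geodesic from $o$ to $y_n$, with $h(x_j)=jL+O(1)$. Put
\[
V_j=\{h_{x_{j-1},x_j}<L/2\},\qquad W_j=\{h_{x_j,x_{j+1}}>L/2\}.
\]
By \eqref{T1}, these are the sets $\{h<(j-\frac12)L\}$ and $\{h>(j+\frac12)L\}$, up to an error $O(1)$ in the thresholds. So $V_j\subset V_{j+1}$. Also $W_j$ is $(L-O(1))$-separated from $V_j$, and $W_{j+1}$ is $(L-O(1))$-separated from $\Xb\setminus W_j$. Since $y_n\to b$, the function $h$ is bounded off $W$, uniformly in large $n$. Hence there is $j_0$ such that $\Xb\setminus W\subset V_{j_0}$ for all large $n$. We only consider $j_0\le j\le J$.

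Move the base point to $x_j$ by setting
\[
f_j=e^{-s\beta(o,x_j)}f,\qquad u^j=e^{s\beta(o,x_j)}u,\qquad k_j=e^{2s(\cdot,\cdot)_{x_j}}.
\]
Then $fu=f_ju^j$. On $\Pot(V_j)$ define the seminorm
\[
\|f\|_j=\sup_{\eta\in V_j\cap Z}\|f_j/k_j(\cdot,\eta)\|_{\A(W_j)}.
\]
By \eqref{T3}, $(\cdot,\cdot)_{x_j}=O(1)$ on $W_j\times V_j$. With (S3), this shows that any two terms of the supremum are comparable within a factor $C$. It also shows that $|f_j|\le C\|f\|_j$ on $W_j$.

Let $\rho_j$ be the least constant such that $|\int_{W_j}fu\,d\nu|\le\rho_j\|f\|_j$ on $\Pot(V_j)$, and put $A=Q+3|\sigma|$. Lemma \ref{zoom}(2) gives
\begin{equation}\label{mass}
\int_{Z\setminus W_{j+1}}|u^j|\,d\nu\le C_Le^{AjL}\quad(j<J),\qquad\int_Z|u^J|\,d\nu\le C_Le^{AJL}.
\end{equation}
In particular $\rho_J\le C_Le^{AJL}$.

Let $j<J$. For $\eta\in V_j\cap Z$, formula \eqref{base} gives
\[
f_{j+1}/k_{j+1}(\cdot,\eta)=e^{s\beta_\eta(x_j,x_{j+1})}f_j/k_j(\cdot,\eta).
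\]
By (S2), the set $\mathcal B_j=\{f\in\Pot(V_j):\|f\|_j\le1\}$ is therefore a finite union of sets of diameter at most $Ce^{(|\sigma|-N)L}$ for $\|\cdot\|_{j+1}$. Fix $L$ so large that this is at most $\frac12e^{-AL}$, and pick one potential $f'$ in each of these sets.

The space $\{f_j:f\in\Pot(V_j)\}$ and both seminorms depend equivariantly on $(x_{j-1},\dots,x_{j+2})$. Up to $\Gamma$, there are only finitely many such quadruples. We may thus choose the $f'$ so that $\sup_Z|f'_j|\le C_L$.

Let $f\in\mathcal B_j$, and let $f'$ be the chosen potential in the same set. Applying \eqref{orth} to $f'$ gives
\[
\int_{W_j}fu\,d\nu=\int_{W_{j+1}}(f-f')u\,d\nu+\int_{W_j\setminus W_{j+1}}f_ju^j\,d\nu-\int_{Z\setminus W_{j+1}}f'_ju^j\,d\nu.
\]
By \eqref{mass},
\[
\rho_j\le\tfrac12e^{-AL}\rho_{j+1}+C_Le^{AjL}.
\]
Descending induction from $j=J$ yields $\rho_j\le2C_Le^{AjL}$. So $\rho_{j_0}$ is bounded independently of $n$.

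Finally, $V\subset V_{j_0}$, and $W_{j_0}$ is $R$-separated from $\Xb\setminus W$. As $n$ varies, $(x_{j_0-1},x_{j_0},x_{j_0+1})$ takes finitely many values. By (S2), $\|f\|_{j_0}\le C\|f/k(\cdot,a)\|_{\A(W)}$ for $f\in\Pot(V)$. This bounds the integral over $W_{j_0}$. The integral over $W\setminus W_{j_0}$ is bounded using Lemma \ref{zoom}(2).
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Proof of injectivity}
We prove Theorem \ref{main}(1) in four steps. Fix $\sigma_0\ge Q$, and take $\A$ and $R$ for $N=Q+4\sigma_0+1$. We work in the strip
\[
\Sigma=\{s:-\sigma_0<\re s<Q/2\}.
\]
Since $\sigma_0$ is arbitrary, it suffices to show that the values of $s$ with $\ker\I_z\neq0$ do not accumulate in $\Sigma$ and avoid a real interval ending at $Q/2$.

\medskip\noindent\textbf{Step 1: Two transfer operators.}
Let $\gamma\in\Gamma$ be loxodromic, with attracting point $a$ and repelling point $b$. Put $\ell=\beta_a(o,\gamma o)=-\beta_b(o,\gamma o)>0$. Choose $R$-separated open neighbourhoods $V$ of $a$ and $W$ of $b$ in $\Xb$.

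By \eqref{base}, $(\gamma^{-j}\zeta,b)_o\ge j\ell-O(1)$ for $\zeta\in W$, while $(\cdot,b)_o$ is bounded off $W$. Hence $\gamma^{-j}W$ is $(j\ell-O(1))$-separated from $\Xb\setminus W$. The same is true of $\gamma^jV$ and $\Xb\setminus V$. After replacing $\gamma$ by a power, all these separations are at least $R$ for $j\ge1$. We obtain bounded operators
\[
T_bF=F\circ\gamma^{-1}\ \text{ on }\A(W),\qquad T_aF=F\circ\gamma\ \text{ on }\A(V),
\]
which do not depend on $s$.

By (S1) and (S2), their $j$-th powers map the unit ball into finitely many balls of radius $Ce^{-Nj\ell}$. By Nussbaum's formula \cite{Nu}, their essential spectral radii are at most $e^{-N\ell}$. Therefore
\[
\Res_b(\lambda)=(1-\lambda T_b)^{-1},\qquad\Res_a(\lambda)=(1-\lambda T_a)^{-1}
\]
are meromorphic in the disc $|\lambda|<e^{N\ell}$. From now on $\lambda=e^{(Q-2s)\ell}$, which lies in this disc when $\re s>-\sigma_0$. Call $s$ \emph{resonant} if $\lambda$ is a pole of $\Res_a$ or $\Res_b$. Resonant values do not accumulate in $\{\re s>-\sigma_0\}$.

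Define a kernel and two locally finite complex measures on $Z\setminus\{a,b\}$ by
\[
K(\xi,\eta)=e^{s[\xi,b;\eta,a]}=\frac{k(\xi,\eta)\,k(a,b)}{k(\xi,a)\,k(b,\eta)},\qquad\nu_b=e_b\,k(\cdot,a)\,\nu,\qquad\nu_a=e_a\,k(\cdot,b)\,\nu.
\]
From \eqref{base} and \eqref{PS} we get
\begin{equation}\label{hom}
K(\gamma\xi,\gamma\eta)=K(\xi,\eta),\qquad\gamma_*\nu_b=\lambda\nu_b,\qquad\gamma_*\nu_a=\lambda^{-1}\nu_a.
\end{equation}
Put $D_b=Z\cap W\setminus\gamma^{-1}W$ and $D_a=Z\cap V\setminus\gamma V$. The closures of these sets avoid $a$ and $b$. Define
\[
H(\xi)=\int_{Z\setminus V}K(\xi,\eta)\,d\nu_a(\eta),\qquad H_0=\int_{D_a}K(\cdot,\eta)\,d\nu_a(\eta)\in\A(W).
\]
Note that $k(\cdot,a)H=k(a,b)\,\I_z(e_a1_{Z\setminus V})$ is a potential. By (S3), $H_0$ is an entire function of $s$ with values in $\A(W)$. It follows that
\begin{equation}\label{kappa}
\kappa(s)=\int_{Z\setminus W}H\,d\nu_b-\int_{D_b}\Res_b(\lambda)^2H_0\,d\nu_b
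\end{equation}
is meromorphic on $\Sigma$, and holomorphic at non-resonant points.

\medskip\noindent\textbf{Step 2: The limit is a finite part.}
In Steps 2 and 3 we assume that $s\in\Sigma$ is non-resonant and that $\ker\I_z\ne0$. Let
\[
\mathcal F=\Big\{\int_VK(\cdot,\eta)\psi(\eta)\,d\nu(\eta):\psi\in L^\infty\Big\}=\{f/k(\cdot,a):f\in\Pot(V)\}.
\]
Let $\mathcal E\subset\A(W)$ be the closure of $\mathcal F|_W$; it contains $H_0$. By \eqref{hom}, $\mathcal F$ is stable under $F\mapsto F\circ\gamma^{-1}$. So $\mathcal E$ is invariant under $T_b$. It is invariant under $\Res_b(\lambda)$ as well, by analytic continuation from small values of $\lambda$.

Take $u_n$ from Lemma \ref{zoom}. By Proposition \ref{apriori}, the functionals
\[
\Lambda_n(F)=\int_WF\,k(\cdot,a)\,u_n\,d\nu
\]
are uniformly bounded on $\mathcal E$ for large $n$. For $F\in\mathcal F$, \eqref{orth} and Lemma \ref{zoom}(1) give
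\[
\Lambda_n(F)=-\int_{Z\setminus W}F\,k(\cdot,a)\,u_n\,d\nu\longrightarrow-\int_{Z\setminus W}F\,d\nu_b.
\]
Hence $\Lambda_n$ converges pointwise on $\mathcal E$ to a continuous functional $\Lambda$. For $F\in\mathcal F$, \eqref{hom} gives
\[
\Lambda(F-\lambda T_bF)=-\int_{Z\setminus W}F\,d\nu_b+\int_{Z\setminus\gamma^{-1}W}F\,d\nu_b=\int_{D_b}F\,d\nu_b.
\]
The equality of the two ends extends to $\mathcal E$ by continuity. Therefore
\begin{equation}\label{fp}
\Lambda(F)=\int_{D_b}\Res_b(\lambda)F\,d\nu_b\qquad(F\in\mathcal E).
\end{equation}

Lemma \ref{zoom} applies at $a$ too, so we may exchange the two fixed points. For $F'=\int_WK(\xi,\cdot)\psi(\xi)\,d\nu(\xi)$ with $\psi\in L^\infty$, this gives
\begin{equation}\label{fp2}
-\int_{Z\setminus V}F'\,d\nu_a=\int_{D_a}\Res_a(\lambda)F'\,d\nu_a.
\end{equation}

\medskip\noindent\textbf{Step 3: Vanishing of $\kappa$.}
By Fubini's theorem, the left side of \eqref{fp2} is $-\int_W\psi H\,d\nu$. For the right side, keep $s$ fixed and consider the two meromorphic functions
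\[
\tau\mapsto\int_{D_a}\Res_a(\tau)F'\,d\nu_a,\qquad\tau\mapsto\int_W\psi\,\Res_b(\tau)H_0\,d\nu.
\]
By \eqref{hom}, the coefficient of $\tau^j$ in both Taylor series at $0$ is
\[
\int_W\int_{D_a}K(\xi,\gamma^j\eta)\psi(\xi)\,d\nu_a(\eta)\,d\nu(\xi).
\]
So the two functions agree at $\tau=\lambda$. Since $\psi$ is arbitrary,
\[
H=-\Res_b(\lambda)H_0\quad\text{almost everywhere on }W\cap Z.
\]
The right side belongs to $\mathcal E$. Apply \eqref{orth} to the potential $k(\cdot,a)H$:
\[
0=\int_{Z\setminus W}H\,k(\cdot,a)\,u_n\,d\nu-\Lambda_n\big(\Res_b(\lambda)H_0\big).
\]
Letting $n\to\infty$ and using \eqref{fp}, we obtain $\kappa(s)=0$.

\medskip\noindent\textbf{Step 4: Conclusion.}
Let $s$ be real and increase to $Q/2$, so that $\lambda\to1$. The first term of \eqref{kappa} equals
\[
k(a,b)\int_{Z\setminus W}\int_{Z\setminus V}k(\xi,\eta)\,e_b(\xi)\,e_a(\eta)\,d\nu(\eta)\,d\nu(\xi).
\]
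By \eqref{PS} it is $O((Q-2s)^{-1})$.

For the second term, write $\A(W)=\mathbb C1\oplus\A_0$, where $\A_0=\{F:F(b)=0\}$. Both summands are invariant under $T_b$, and $T_b1=1$. If $F\in\A_0$ and $T_bF=F$, then $F(\zeta)=F(\gamma^{-j}\zeta)\to F(b)=0$. Since the essential spectral radius is less than $1$, the operator $1-T_b$ is invertible on $\A_0$. Also $H_0(b)=\nu_a(D_a)$, because $K(b,\cdot)=1$. Altogether,
\[
\kappa(s)=-\frac{\nu_a(D_a)\,\nu_b(D_b)}{(1-\lambda)^2}+O\big((Q-2s)^{-1}\big).
\]
The translates of $D_a$ under $\langle\gamma\rangle$ cover $Z\setminus\{a,b\}$, and so do those of $D_b$. Both sets thus have positive $\nu$-measure, and the numerator has a positive limit. As $\lambda-1\sim\ell(Q-2s)$, we get $\kappa(s)\to-\infty$.

Hence $\kappa$ is not identically zero. Its zeros do not accumulate in $\Sigma$, and they avoid a real interval ending at $Q/2$. The same holds for the resonant values. By Step 3, $\I_z$ is injective for every other $s\in\Sigma$. \qed

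\subsection{Proof of irreducibility}
Theorem \ref{main}(2) follows from the next proposition. For $\pi_{-z}$ one takes annihilators, which match the closed invariant subspaces of $(\pi_z,L^p)$ with those of $(\pi_{-z},L^q)$, where $1/p+1/q=1$.

\begin{prop}
Let $\re z>0$ and $1<p<\infty$. Every proper closed invariant subspace of $(\pi_z,L^p)$ is contained in $\ker\I_z$.
\end{prop}

\begin{proof}
For $v\in L^p$ and $u\in L^q$ put
\[
c_g(v,u)=e^{s|g|}\langle\pi_z(g)v,u\rangle=\int_Zk(\eta,g^{-1}o)\,v(\eta)\,u(g\eta)\,d\nu(\eta).
\]
We claim that
\begin{equation}\label{lim}
\lim_n\sum_g\mu_n(g)\,|c_g(v,u)|=\|\I_zv\|_1\,\|u\|_1.
\end{equation}
Suppose first that $v$ and $u$ are continuous, and extend $u$ continuously to $\Xb$. The identity $(g\eta,go)_o=|g|-(\eta,g^{-1}o)_o$ and uniform integrability give
\[
c_g(v,u)-\I_zv(g^{-1}o)\,u(go)\to0\qquad(g\to\infty).
\]
Theorem \ref{equi} then gives \eqref{lim}.

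To pass to general $v$ and $u$ we need a uniform bound. For $\xi\in Z$, at most $Ce^{Q(n-j)}$ elements $g\in S_n$ satisfy $(\xi,go)_o\ge j$. So for $\tau\in\{\sigma,Q-\sigma\}$,
\[
\sum_{g\in S_n}e^{\tau\beta_\xi(o,go)}\le C\sum_{0\le j\le n+c}e^{Q(n-j)+\tau(2j-n)}\le Ce^{(Q-\sigma)n}.
\]
These two estimates bound the positive operator $\sum_{g\in S_n}\pi_{\re z}(g)$ on $L^1$ and on $L^\infty$, hence on $L^p$. It follows that $\sum_g\mu_n(g)|c_g(v,u)|\le C\|v\|_p\|u\|_q$, and \eqref{lim} extends by density.

A proper closed invariant subspace is annihilated by some $u\ne0$. Every $v$ in it satisfies $c_g(v,u)=0$ for all $g$, so $\I_zv=0$ by \eqref{lim}.
\end{proof}

\section{Application to random walks and negatively curved manifolds}\label{appl}

If $d$ is smooth at infinity, then $\mathcal S\cap(0,1/2]$ is finite by Theorem \ref{main}(1). Theorems \ref{walk} and \ref{man} therefore follow from Theorem \ref{main}(2) and Propositions \ref{green} and \ref{riem} below.

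\subsection{Green metrics}
Let $P$ be the transition operator of a random walk as in Theorem \ref{walk}. Since $\Gamma$ is non-amenable, Kesten's theorem shows that $G=(1-P)^{-1}$ is bounded on $\ell^2(\Gamma)$. The \emph{Green metric} on $X=\Gamma$ is
\[
d(x,y)=-\log\big(G(x,y)/G(o,o)\big).
\]
It is roughly geodesic and strongly hyperbolic, and its Patterson--Sullivan measure is the harmonic measure \cite{BHM,NS}. These facts rest on Ancona's inequalities and on their strong form \cite{Go}.

\begin{prop}\label{green}
The Green metric is smooth at infinity. More precisely, the restriction maps in \textup{(S2)} can be taken to be compact.
\end{prop}

\begin{proof}
Choose $r_1\ge r_0$ so that the right side of \eqref{CR} is at most $1/4$ for $r=r_1$. A \emph{generator} for $U$ is a function $[\,\cdot\,,\zeta_0;w,w']$ on $U$, where $\zeta_0\in U$ and the pair $\{w,w'\}\subset\Xb$ is $r_1$-separated from $U$. Let $\A(U)$ consist of the sums $\sum c_i\Pi_i$, where $\sum|c_i|<\infty$ and each $\Pi_i$ is a finite product of generators, possibly empty. The norm is the infimum of $\sum|c_i|$. This is a unital Banach algebra, and (S1) holds.

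Let an open set $U'$ and a closed set $B\subset\Xb$ be $r$-separated by $h=h_{x,y}$, with $r$ large. Choose $m$ near a rough geodesic from $x$ to $y$, at the middle height of the gap, and put
\[
\psi_w(\zeta)=e^{2(\zeta,w)_m}.
\]
We will show that $w\mapsto\psi_w$ is continuous from $B$ to $\A(U')$, with small oscillation.

Let $\chi$ be the indicator function of $\{h>h(m)\}$. For $\zeta,w\in\Gamma$ with $\chi(\zeta)=1$ and $\chi(w)=0$, apply $G(1-P)=1$ to the $\ell^2$ function $\chi G(\cdot,w)$. Since $G(\cdot,w)$ is harmonic on the support of $\chi$,
\[
G(\zeta,w)=\sum_{u,u'}G(\zeta,u)\,P(u,u')\,\big(\chi(u)-\chi(u')\big)\,G(u',w).
\]
Substituting $G(x',y')=e^{2(x',y')_m}G(x',m)G(m,y')/G(o,o)$ turns this into
\begin{equation}\label{screen}
\psi_w(\zeta)=\sum_{u,u'}\alpha(u,u')\,\psi_u(\zeta)\,\psi_w(u'),
\end{equation}
where
\[
\alpha(u,u')=P(u,u')\big(\chi(u)-\chi(u')\big)\frac{G(m,u)\,G(m,u')}{G(o,o)}.
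\]
By the Cauchy--Schwarz inequality, $\sum|\alpha|\le\|G(o,\cdot)\|_2^2/G(o,o)<\infty$. The walk has bounded steps, so $\alpha(u,u')\ne0$ forces $u$ and $u'$ to have height $h(m)+O(1)$. By \eqref{T3}, the factors $\psi_u(\zeta)$ and $\psi_w(u')$ are then bounded for $\zeta$ near $U'$ and $w$ near $B$. Dominated convergence extends \eqref{screen} to all $\zeta\in U'$ and $w\in B$.

Fix $\zeta_1\in U'$. If $w'$ lies in $B$ or has height $h(m)+O(1)$, then
\[
\log\psi_{w'}=[\,\cdot\,,\zeta_1;w',m]+2(\zeta_1,w')_m
\]
is a generator for $U'$ plus a bounded constant. So $\psi_{w'}^{\pm1}$ is bounded in $\A(U')$. Thus \eqref{screen} converges normally in $\A(U')$, and $w\mapsto\psi_w$ is continuous on $B$.

For $w,w'\in B$, estimate \eqref{CR} applied to $[u',m;w,w']$ gives $|\psi_w(u')-\psi_{w'}(u')|\le Ce^{-\epsilon r/2}$ in every non-zero term. Hence $\|\psi_w/\psi_{w'}-1\|\le Ce^{-\epsilon r/2}$. Taking the logarithm by its power series, we find that
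\begin{equation}\label{logs}
(w,w')\mapsto2(\cdot,w)_m-2(\cdot,w')_m
\end{equation}
is continuous from $B\times B$ to $\A(U')$, with norm at most $Ce^{-\epsilon r/2}$. This proves (S3).

For (S2), take $B=\Xb\setminus U$, which is compact. The restriction to $U'$ of a generator for $U$ is a function \eqref{logs} plus a constant of modulus at most $1/4+Ce^{-\epsilon r/2}$. For $r$ large, these restrictions therefore lie in a compact subset of the ball of radius $1/2$ in $\A(U')$. Products of $n$ of them lie in a compact subset of the ball of radius $2^{-n}$. So the set of all products is relatively compact. Its closed absolutely convex hull is compact and contains the image of the unit ball of $\A(U)$.
\end{proof}

\subsection{Negatively curved manifolds}
Let $X$ be the universal cover of the manifold in Theorem \ref{man}. Rescaling the metric changes neither $\nu$ nor $\pi_z$, so we assume that the curvature is at most $-1$. Then \eqref{SH} holds with $\epsilon=1$ \cite{NS}. We write $\|\cdot\|_k$ for $C^k$ norms, taken in exponential coordinates on closed unit balls. We recall the proof of a standard estimate.

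\begin{lemma}\label{der}
For each $k\ge1$, the $k$-th derivatives of $(u,u')\mapsto d(\exp_pu,\exp_{p'}u')$ on $|u|,|u'|\le1$ are bounded uniformly in $p,p'$ with $d(p,p')\ge4$.
\end{lemma}

\begin{proof}
By cocompactness it suffices to bound the derivatives at $(0,0)$ when $d(p,p')\ge2$. Subdivide $[p,p']$ at points $p_0,\dots,p_n$ into equal segments of length in $[1,2]$. Consider
\[
\mathcal L=\sum_id(\exp_{p_i}v_i,\exp_{p_{i+1}}v_{i+1}),
\]
where $v_0=u$, $v_n=u'$, and the other $v_i$ are normal to $[p,p']$. Its Hessian at $0$ in the interior variables is the index form of a broken Jacobi field. It is therefore block tridiagonal, bounded, and uniformly positive definite.

By the Neumann series, the entries of the inverse decay exponentially away from the diagonal, uniformly in $n$. So for a small $\alpha>0$ the inverse is uniformly bounded for the norm $\max_ie^{\alpha\min(i,n-i)}|v_i|$. The gradient of $\mathcal L$ in the interior variables vanishes at $0$ and only couples neighbouring indices. Its derivatives of each order are thus uniformly bounded for this norm too.

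The implicit function theorem gives a critical point $v(u,u')$ whose derivatives are uniformly bounded for this norm. It describes the geodesic between the endpoints. Each derivative of the $i$-th term of $\mathcal L$ along it is $O(e^{-\alpha\min(i,n-i)})$, which is summable.
\end{proof}

These bounds persist when a point tends to infinity. Combine them with \eqref{CR} and the interpolation inequality $\|f\|_k\le C\|f\|_0^{1/2}\|f\|_{2k}^{1/2}$. For $r\ge r_1:=r_0+5$, we obtain:
\begin{equation}\label{CRk}
\text{the cross ratio of two $r$-separated pairs is $O(e^{-r/2})$ in every $C^k$ norm,}
\end{equation}
as a function of those of its variables that lie in $X$.

\begin{prop}\label{riem}
The Riemannian metric is smooth at infinity.
\end{prop}

\begin{proof}
Fix an integer $J>4N$, and put $k_j=J+2j$ and $J_*=3J+1$. A small constant $\epsilon_0$, depending only on $X$, is fixed in Step 2.

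\medskip\noindent\textbf{Step 1: The algebras.}
Given $U$, consider families $Y=(Y_{p,p'})$ of smooth real functions on the products of the unit balls of $T_pX$ and $T_{p'}X$. They are indexed by the pairs $(p,p')$ that are $r_1$-separated from $U$. Let $E$ be the Fr\'echet space of families for which all the norms $\|Y\|_k=\sup\|Y_{p,p'}\|_k$ are finite. A point $\zeta\in U$ defines the family
\[
Y^\zeta_{p,p'}(u,u')=\beta_\zeta(\exp_pu,\exp_{p'}u').
\]
Differences of such families are cross ratios. By \eqref{CRk} and interpolation, the $Y^\zeta$ lie in one affine space over $E$ and depend continuously on $\zeta$. Let $\Omega(U)$ be the open $\epsilon_0$-neighbourhood, for $\|\cdot\|_{J_*}$, of their convex hull.

Consider complex functions $\Phi$ on $\Omega(U)$ that are of class $C^J$, in the usual sense for Fr\'echet spaces \cite{Ha}, and for which
\[
\|\Phi\|=\sum_{j=0}^J\frac1{j!}\sup\big\{|D^j\Phi(Y)(e_1,\dots,e_j)|:Y\in\Omega(U),\ \|e_i\|_{k_j}\le1\big\}
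\]
is finite. By Leibniz's rule they form a Banach algebra. Let $\A(U)$ be the algebra of functions $\zeta\mapsto\Phi(Y^\zeta)$, with the quotient norm. Then (S1) holds.

\medskip\noindent\textbf{Step 2: Reconstruction from a transversal.}
Let $U'$ and $B=\Xb\setminus U$ be $r$-separated by $h_{x,y}$, with $r$ large and $U'$ on the side of $y$. Put $\theta=e^{-r/4}$. Constants below are independent of $r$. Let $m\in[x,y]$ be at the middle height of the gap, and let $\Delta\subset T_mX$ be the closed unit disc normal to $[x,y]$. Write
\[
f_\zeta(t)=\beta_\zeta(\exp_mt,m)\qquad(t\in\Delta).
\]
By \eqref{CRk}, $f_\zeta-f_y$ is $O(\theta)$ in every $C^k$ norm for $\zeta\in U'$. The same holds for $\delta_w=f_w-f_x$ when $w\in B$. For $w=\exp_pu$ with $p\in B\cap X$ and $|u|\le1$, it holds jointly in $(t,u)$.

Let $\mathcal H=\{\phi\in C^\infty(\Delta,\mathbb R):\|\phi\|_{J_*}<2\epsilon_0\}$. The function $f_x+f_y$ has a critical point at $0$ with Hessian at least $2$. So for $\epsilon_0$ small and $\phi\in\mathcal H$, the function $f_x+f_y+\phi+\delta_w$ has Hessian at least $1$ on a fixed small disc. It has a unique critical point $t(\phi,w)$ there; let $c(\phi,w)$ be the critical value.

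Suppose that $\phi=f_\zeta-f_y$ with $\zeta\in U'$. The function is then $f_\zeta+f_w$. At its critical point, the directions to $\zeta$ and to $w$ have opposite tangential components. By \eqref{CRk} they are close to the directions to $y$ and to $x$, so they point to different sides of the transversal. Hence they are opposite, and
\begin{equation}\label{crit}
c(f_\zeta-f_y,w)=-2(\zeta,w)_m.
\end{equation}
For $w=\exp_pu$ and $w'=\exp_{p'}u'$, define
\[
\Psi(\phi)_{p,p'}(u,u')=d(w,m)-d(w',m)+c(\phi,w)-c(\phi,w').
\]
By \eqref{crit}, $\Psi(f_\zeta-f_y)=Y^\zeta$ for $\zeta\in U'$. The map $\Psi$ is smooth and has the following properties.
\begin{enumerate}
\item[(a)] $\|\Psi(\phi)-\Psi(\phi')\|_{J_*}\le C\theta$ on $\mathcal H$. In particular $\Psi(\mathcal H)\subset\Omega(U)$.
\item[(b)] $\|D\Psi(\phi)e\|_k\le C\sum_{i=1}^k\theta^i\|e\|_i$ for $1\le k\le3J$.
\item[(c)] If $l\ge0$, $k\ge J$ and $k+l\le3J$, then the set of all $D^l\Psi(\phi)(e_1,\dots,e_l)$, with $\phi\in\mathcal H$ and $\|e_i\|_{k+l}\le1$, is totally bounded for $\|\cdot\|_k$.
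\end{enumerate}
To check them, differentiate the equation of the critical point. This shows that $t(\phi,w)-t(\phi,x)$ and its derivatives in $u$, up to order $J_*-1$, are $O(\theta)$. Moreover $|c(\phi,w)-c(\phi,x)|\le\|\delta_w\|_0$, and
\[
\partial_uc=(\partial_u\delta_w)(t(\phi,w)),\qquad D_\phi c\,(e)=e(t(\phi,w)).
\]
The chain rule now gives (a) and (b).

For (c), a derivative of order at most $k$ in $u$ of $D_\phi^lc\,(e_1,\dots,e_l)$ is a polynomial in the following quantities, all evaluated at $t(\phi,w)$: the inverse Hessian, derivatives of $f_x+f_y+\delta_w$, derivatives of $\phi$ of order at most $k+l$, and derivatives of the $e_i$ of order at most $k+l-1$. On the set in (c), $\phi$ and the $e_i$ have one more bounded derivative. The expression is therefore a Lipschitz function of $\phi\in C^{k+l}$ and $e_i\in C^{k+l-1}$, uniformly in $w$. Now (c) follows from the Arzel\`a--Ascoli theorem on $\Delta$.

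The pair $(m,m)$ is an index for $U'$. The affine map $\Theta(Y)=Y_{m,m}(\cdot,0)|_\Delta-f_y$ sends $\Omega(U')$ into $\mathcal H$, and its linear part increases no norm $\|\cdot\|_k$. It sends $Y^\zeta$ to $f_\zeta-f_y$. So the restriction from $U$ to $U'$ is induced by $\Phi\mapsto\Phi\circ\Psi\circ\Theta$.

\medskip\noindent\textbf{Step 3: Proof of (S2).}
Let $1\le j\le J$ and $\|e_1\|_{k_j},\dots,\|e_j\|_{k_j}\le1$. The derivative $D^j(\Phi\circ\Psi)(\phi)(e_1,\dots,e_j)$ is a sum over the partitions of $\{1,\dots,j\}$. A partition into $i$ blocks contributes $D^i\Phi(\Psi(\phi))(E_1,\dots,E_i)$, where a block of size $l$ gives a vector of the form $D^l\Psi(\phi)(\cdots)$. There are three cases.
\begin{itemize}
\item If $i<j$, then $l\le j-i+1\le2(j-i)$, so $k_i+l\le k_j$. By (c), the vectors $E_1,\dots,E_i$ stay in a set that is totally bounded for $\|\cdot\|_{k_i}$.
\item If $i=j<J$, choose a finite $\theta^{k_j}$-net, for $\|\cdot\|_{k_j-1}$, in the unit ball of $\|\cdot\|_{k_j}$. By (b) and (c), the vectors stay within $C\theta^J$, for $\|\cdot\|_{k_j}$, of a set that is totally bounded for this norm.
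\item If $i=j=J$, the term is at most $C\theta^J\|\Phi\|$ by (b).
\end{itemize}
In particular $\Phi\mapsto\Phi\circ\Psi\circ\Theta$ is bounded.

Let $\|\Phi_n\|\le1$ and $i<J$. The forms $D^i\Phi_n(Y)$ are uniformly bounded for $\|\cdot\|_{k_i}$. On fixed vectors they are uniformly Lipschitz in $Y$ for $\|\cdot\|_{3J}$, since $\Omega(U)$ is convex. By (c), $\Psi(\mathcal H)$ is totally bounded for that norm. A diagonal argument gives a subsequence along which, for all $i<J$, these forms converge uniformly for $Y\in\Psi(\mathcal H)$ and for vectors in the totally bounded sets above. Along this subsequence,
\[
\limsup_{n,n'\to\infty}\|(\Phi_n-\Phi_{n'})\circ\Psi\circ\Theta\|\le C\theta^J.
\]
The image of the unit ball thus contains no infinite $2C\theta^J$-separated subset. It is covered by finitely many balls of radius $3Ce^{-Jr/4}$, which is at most $e^{-Nr}$ for large $r$.

\medskip\noindent\textbf{Step 4: Proof of (S3).}
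Construct $c$ and $\Theta$ as in Step 2, with the sets $U$ and $B$ of (S3) in place of $U'$ and $\Xb\setminus U$. By \eqref{crit},
\[
[\zeta,\zeta_0;\eta,\eta']=c(\Theta Y^\zeta,\eta')-c(\Theta Y^\zeta,\eta)-2(\zeta_0,\eta)_m+2(\zeta_0,\eta')_m.
\]
The last two terms are bounded and continuous in $(\eta,\eta')$. The description of $D^j_\phi c$ in Step 2 shows that $c(\Theta(\cdot),\eta)$ is bounded for the norm of Step 1, and that it is a continuous function of $\delta_\eta\in C^{J_*}(\Delta)$. Finally $\eta\mapsto\delta_\eta$ is continuous into $C^0(\Delta)$ and bounded in every $C^k(\Delta)$, hence continuous into $C^{J_*}(\Delta)$.
\end{proof}

\subsection{An exceptional exponent}\label{quat}
Let $X$ be quaternionic hyperbolic $n$-space, $n\ge2$, with curvature in $[-4,-1]$. Then $Z$ is the unit sphere of $\mathbb H^n$, the measure $\nu$ is the round one, and $Q=4n+2$. Moreover
\[
e^{2(\xi,\eta)_o}=\frac{2}{|1-\xi^*\eta|},\qquad\xi^*\eta=\sum_i\bar\xi_i\eta_i.
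\]
Take $s=2$, that is $z=\frac12-\frac1{2n+1}$. Newton's theorem in $\mathbb H=\mathbb R^4$ gives
\[
\int_{\mathrm{Sp}(1)}|1-\alpha q|^{-2}\,dq=1\qquad(|\alpha|\le1).
\]
Suppose that $v(\eta q)=v(\eta)$ for all $q\in\mathrm{Sp}(1)$. Averaging over $q$ shows that $\I_zv$ is the constant $4\int v\,d\nu$. So $\ker\I_z$ contains every continuous function of mean zero on $Z/\mathrm{Sp}(1)=\mathbb HP^{n-1}$, and there are non-zero such functions because $n\ge2$.

The kernel is proper and invariant under all of $\mathrm{Sp}(n,1)$. For every lattice, the $L^p$-boundary representation is therefore reducible at $p=(2n+1)/2n$ and, by duality, at $p=2n+1$. The step of \cite[Section 5]{BPa} that fails here is the assertion that all the eigenvalues of the Riesz operator are non-zero.

\end{document}
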